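\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VE}{(\mathcal{V},\mathcal{E})}
\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs for limited scope adic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frick proved that the dimension group of a limited scope Bratteli diagram is the group of continuous integer-valued functions on its path space modulo the continuous coboundaries. We derive this from a single observation: the image of one cylinder of length $n$ meets every minimal cylinder of length $n$. We also give short proofs of her classification of the ergodic measures of polynomial systems and of her loosely Bernoulli theorems. One argument treats the polynomial systems and the Euler adic together, and it covers every ergodic measure on a Pascal graph with arbitrary positive edge multiplicities.
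\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The diagrams that Bratteli used to describe AF algebras, \cite{Bratteli}, became dynamical systems when Vershik ordered their paths and considered the successor map, \cite{Vershik}. When there is only one maximal and one minimal path, Herman, Putnam, and Skau recovered the dimension group of the diagram from this map, \cite{HPS}. Glasner and Weiss later gave a dynamical proof of their result, \cite{GW}.

The Pascal adic has infinitely many maximal paths and is discontinuous, so that theory does not apply to it. Frick placed it in the family of \emph{limited scope} adic transformations, \cite{Frick}. She showed that throughout this family the dimension group consists of the continuous integer-valued functions modulo the continuous coboundaries. She also found the ergodic measures of the systems given by polynomials, and proved that these systems and the Euler adic are loosely Bernoulli. Of these three results, the one on dimension groups is announced first and is the only one about the whole family, so we regard it as the main theorem of \cite{Frick}.

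In Section \ref{dg} we prove that theorem in full, directly from the definitions. The argument takes place in one finitely generated group at a time, and it needs no analysis of continuity at the maximal paths. Sections \ref{measures} and \ref{lb} prove the other two results, also in full. Each section says what is taken from earlier work, and no result of \cite{Frick} is assumed. The remaining results of that paper, such as those on eigenvalues and codings, are not revisited.

We follow the notation of \cite{Frick}. Fix an integer $d\geq1$. A \emph{limited scope diagram} $\VE$ has vertices $(n,k)$ for $n\geq0$ and $0\leq k\leq dn$. There is a finite positive number of edges from $(n,k)$ to each of $(n+1,k),\dots,(n+1,k+d)$, and these are all the edges. Let $X$ be the compact space of infinite edge paths from the root $(0,0)$, and let $(n,k_n(\gamma))$ be the vertex of $\gamma\in X$ at level $n$. A \emph{cylinder} of length $n$ is the set of paths with prescribed first $n$ edges.

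The edges entering a vertex are linearly ordered from left to right, so an edge whose source has smaller index comes earlier. In particular,
\begin{equation}\label{sources}
\begin{aligned}
&\text{the maximal edge into $(n+1,k)$ comes from $(n,\min\{k,dn\})$,}\\
&\text{the minimal edge into $(n+1,k)$ comes from $(n,\max\{k-d,0\})$.}
\end{aligned}
\end{equation}
A path is \emph{maximal} or \emph{minimal} if all its edges are. The infinite ones form countable sets $X_{\max}=\{\gamma^k_{\max}\}$ and $X_{\min}=\{\gamma^k_{\min}\}$, indexed by $0\leq k\leq\infty$, where $k_n(\gamma^k_{\max})=\min\{k,dn\}$ and $k_n(\gamma^k_{\min})=\max\{dn-k,0\}$.

For $\gamma\notin X_{\max}$, we obtain $T\gamma$ by replacing the first nonmaximal edge of $\gamma$ with its successor $e'$, and the earlier edges with the minimal path into the source of $e'$. On $X_{\max}$ we put $T\gamma^k_{\max}=\gamma^k_{\min}$ for $0<k<\infty$, $T\gamma^0_{\max}=\gamma^\infty_{\min}$, and $T\gamma^\infty_{\max}=\gamma^0_{\min}$. Then $T$ is a Borel bijection of $X$, and $(X,T)$ is a \emph{limited scope system}.

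Let $\dim(n,k)$ be the number of paths from the root to $(n,k)$. Order these paths by the last edge at which they differ, and list their cylinders in increasing order as $Y_n(k,i)$, $0\leq i<\dim(n,k)$. We call these the \emph{floors} of the \emph{tower} at $(n,k)$. The bottom floor is the \emph{minimal cylinder} into $(n,k)$, and the top floor is the \emph{maximal cylinder}. Below the top, $T$ moves a path up one floor and changes only its first $n$ edges. Thus
\begin{equation}\label{tower}
T^{-1}Y_n(k,i)=Y_n(k,i-1)\qquad\text{for }1\leq i<\dim(n,k),
\end{equation}
and two paths that agree from some level on lie in the same orbit.

\section{Examples}

Let $p(x)=a_0+a_1x+\dots+a_dx^d$ have positive integer coefficients. The \emph{polynomial system} of $p$ has $a_i$ edges from $(n,k)$ to $(n+1,k+i)$. Taking $p(x)=1+x$ gives the Pascal adic. Label the edges leaving each vertex by a fixed alphabet $A$ which has $a_i$ letters of \emph{step} $i$ for each $i$. This identifies $X$ with $A^{\N}$. The cylinder $[w]$ of a word $w$ of length $n$ ends at $(n,k)$, where $k$ is the sum of the steps in $w$. Rearranging $w$ therefore does not change its terminal vertex.

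The \emph{Euler adic} has $d=1$, with $k+1$ edges from $(n,k)$ to $(n+1,k)$ and $n-k+1$ edges from $(n,k)$ to $(n+1,k+1)$. Its \emph{symmetric measure} gives mass $1/(n+1)!$ to each cylinder of length $n$. Bailey, Keane, Petersen, and Salama proved that this invariant measure is ergodic, \cite{BKPS}.

\section{Dimension Groups}\label{dg}

The \emph{dimension group} $K_0\VE$ is the direct limit of the groups $\Z^{dn+1}$, with the vertices at level $n$ as basis. The connecting maps send a vertex to the sum of the endpoints of the edges leaving it. The positive elements are the classes of nonnegative vectors, and the distinguished order unit is the class of the root.

Write $\partial g=g\circ T-g$. Since $\partial g$ may be discontinuous even when $g$ is continuous, one defines
\[
K^0(X,T)=C(X,\Z)\big/\bigl(C(X,\Z)\cap\partial C(X,\Z)\bigr).
\]
Its positive elements are the classes of nonnegative functions.

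\begin{theo}[Frick {\cite[Theorem 3.2]{Frick}}]\label{main}
For every limited scope system, $K^0(X,T)$ and $K_0\VE$ are order isomorphic, with the class of the constant function $1$ corresponding to the distinguished order unit.
\end{theo}

The isomorphism will be that of Glasner and Weiss, \cite{GW}, which sums a function over each tower. The difficulty lies in finding the kernel of this summation, and the next lemma does all that is needed.

\begin{lemma}\label{spread}
Let $M_n$ be the maximal cylinder into $(n,dn)$. Then $TM_n$ meets $Y_n(k,0)$ for every $0\leq k\leq dn$.
\end{lemma}

\begin{proof}
Put $m=2n+1$ and $j=k+d(n+1)$, so that $dn<j\leq dm$. Let $\gamma$ begin with the maximal path into $(m,j-1)$, followed by the last edge from $(m,j-1)$ to $(m+1,j)$. The successor of this edge comes from $(m,j)$, so $T\gamma$ begins with the minimal path into $(m,j)$. Tracing both paths back $n+1$ levels by \eqref{sources} gives
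\[
k_n(\gamma)=\min\{j-1,dn\}=dn,\qquad k_n(T\gamma)=j-d(n+1)=k.
\]
Hence $\gamma\in M_n$ and $T\gamma\in Y_n(k,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_n$ be the group of integer-valued functions of the first $n$ edges. These groups increase, and by compactness their union is $C(X,\Z)$. The indicators $\one_{Y_n(k,i)}$ form a basis of $C_n$. Let $J_n:C_n\to\Z^{dn+1}$ send $\one_{Y_n(k,i)}$ to the vertex $(n,k)$.

A cylinder is the disjoint union of its one-edge extensions, so the $J_n$ commute with the connecting maps. They define a homomorphism $J:C(X,\Z)\to K_0\VE$ with kernel $\bigcup_n\ker J_n$. Each $J_n$ is onto and takes the nonnegative functions onto the nonnegative vectors. Hence $J$ is onto and takes the nonnegative functions onto the positive elements. Also $J_0(1)$ is the root. It therefore suffices to prove that
\begin{equation}\label{kernel}
C_n\cap\partial C_n=\ker J_n,
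\end{equation}
since the union over $n$ of the left sides is $C(X,\Z)\cap\partial C(X,\Z)$.

Suppose that $g$ and $\partial g$ both belong to $C_n$. Then $g\circ T=g+\partial g$ is constant on $M_n$. By Lemma \ref{spread}, $g$ takes the same value on all the bottom floors. So $g$ is an integer combination of $1$ and the indicators $\one_{Y_n(k,i)}$ with $i\geq1$. By \eqref{tower}, these functions satisfy
\[
\partial 1=0,\qquad \partial\one_{Y_n(k,i)}=\one_{Y_n(k,i-1)}-\one_{Y_n(k,i)}\in C_n.
\]
Thus $C_n\cap\partial C_n$ is exactly the group generated by the differences of consecutive floors. This is the group of functions whose sum over the floors of each tower is zero, which is $\ker J_n$.
\end{proof}

\begin{rem}
The proof in \cite{Frick}, which comes from Frick's dissertation, is the only earlier one we know. It introduces the auxiliary group of coboundaries $\partial g$ with $g$ constant near $X_{\min}$. It shows that these are continuous, and that they make up $\ker J$, by telescoping in one direction and constructing $g$ from partial sums in the other. It then shows that every continuous coboundary has this form, by following the successors of paths close to each $\gamma^k_{\max}$ and, separately, to $\gamma^\infty_{\max}$. Lemma \ref{spread} sharpens the idea of that last step to a statement about one cylinder. Once $g$ and $\partial g$ are placed in the same $C_n$, the other steps are no longer needed.

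The method of \cite{GW} was recently presented for general zero-dimensional homeomorphisms by Hosseini, \cite{Hosseini}. There $T$ is continuous, and constancy of $g$ on $X_{\min}$ is part of the definition of the quotient, so that result does not give Theorem \ref{main}.
\end{rem}

\begin{rem}
The values of $T$ on $X_{\max}$ entered only through \eqref{tower}, which holds whenever $T(X_{\max})\subset X_{\min}$. Theorem \ref{main} is therefore true for every such extension of the successor map.
\end{rem}

\section{Ergodic Invariant Measures}\label{measures}

In this section $(X,T)$ is the polynomial system of $p(x)=a_0+\dots+a_dx^d$. M\'ela found its ergodic measures when every $a_i$ is $1$, \cite{Mela}. Frick treated general coefficients by his method, which uses limits of ratios of path counts, and she gave a separate estimate for measures without full support.

For $s,t\geq0$ with $\sum_{i=0}^d a_is^{d-i}t^i=1$, let $\mu_{s,t}$ be the Bernoulli measure on $A^{\N}$ in which each letter of step $i$ has weight $s^{d-i}t^i$. Here $0^0=1$.

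\begin{theo}[Frick {\cite[Theorem 4.1 and Proposition 4.2]{Frick}}]\label{erg}
The ergodic $T$-invariant probability measures are exactly the measures $\mu_{s,t}$.
\end{theo}

To recover the form given in \cite{Frick}, note that $\mu_{s,t}$ has full support exactly when $st>0$. In that case put $q=s^d$, which ranges over $(0,1/a_0)$, and $t_q=s^{d-1}t$. The weights become $t_q^i/q^{i-1}$. The normalization becomes $\sum_i a_iq^{d-i}t_q^i=q^{d-1}$, which determines $t_q$ by monotonicity. The cases $t=0$ and $s=0$ give the uniform Bernoulli measures on the letters of step $0$ and of step $d$, respectively.

The two ideas in our proof are classical. One is the extremality argument behind the ring theorem of Vershik and Kerov, \cite{VK}, and the other is a standard proof of the Hewitt--Savage law, \cite{HS}. We give both in full. They require no path counting and no assumption on the support. Call a measure \emph{central} if cylinders with the same terminal vertex have equal mass.

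\begin{lemma}\label{central}
A finite Borel measure $\mu$ on $X$ is $T$-invariant if and only if it is central.
\end{lemma}

\begin{proof}
Invariant measures are central by \eqref{tower}. Conversely, let $\mu$ be central. If $\gamma$ is an atom, then $\dim(n,k_n(\gamma))\leq\mu(X)/\mu\{\gamma\}$ for all $n$. These dimensions are nondecreasing, and they increase at every vertex with two or more incoming edges. So all but finitely many vertices of $\gamma$ have just one incoming edge. By \eqref{sources}, either $k_n(\gamma)\equiv0$ and $a_0=1$, or $k_n(\gamma)\equiv dn$ and $a_d=1$. In both cases $T\gamma=\gamma$.

It follows that $T^{-1}$ preserves the mass of every point. By \eqref{tower} it also preserves the mass of every nonminimal cylinder. A minimal cylinder is a countable disjoint union of points of $X_{\min}$ and nonminimal cylinders, so its mass is preserved too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
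Let $\mu$ be ergodic. Fix a word $u$ and define $\nu(E)=\mu\{u\gamma:\gamma\in E\}$. For every word $w$, centrality gives
\[
\nu[w]=\mu[uw]=\mu[wu]\leq\mu[w].
\]
Thus $\nu\leq\mu$, and $\nu$ is central, hence invariant. By ergodicity $\nu$ is a multiple of $\mu$, that is, $\mu[uw]=\mu[u]\mu[w]$. So $\mu$ is Bernoulli, and by centrality the letters of step $i$ have a common weight $p_i$. Now $d$ steps of size $i$ lead to the same vertex as $d-i$ steps of size $0$ followed by $i$ steps of size $d$. Therefore $p_i^d=p_0^{d-i}p_d^i$, and $\mu=\mu_{s,t}$ with $s=p_0^{1/d}$ and $t=p_d^{1/d}$.

Conversely, $\mu=\mu_{s,t}$ gives mass $s^{dn-k}t^k$ to each cylinder ending at $(n,k)$, so it is invariant. Let $E$ be a $T$-invariant Borel set. Permutations of finitely many coordinates preserve both $E$ and $\mu$. Hence, with $\sigma$ the shift and $n\geq|w|$,
\[
\mu(E\cap[w])=\mu(E\cap\sigma^{-n}[w]).
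\]
The right side tends to $\mu(E)\mu[w]$, as one sees by approximating $E$ by a finite union of cylinders. So $E$ is independent of every cylinder, hence of itself, and $\mu(E)\in\{0,1\}$.
\end{proof}

\section{The Loosely Bernoulli Property}\label{lb}

We view a finite measurable partition $\p$ as a map from $X$ to an alphabet of size $|\p|$. The \emph{$l$-name} of $\gamma$ is $\p(\gamma)\p(T\gamma)\dots\p(T^{l-1}\gamma)$. Let $\Delta_l(\gamma,\xi)$ be $l$ minus the length of a longest common subsequence of the $l$-names of $\gamma$ and $\xi$. Thus $\Delta_l/l$ is the $\overline f$ distance between the names. A zero-entropy process $(\p,T)$ is \emph{loosely Bernoulli} if, for each $\eps>0$ and all large $l$, there is a set of measure greater than $1-\eps$ any two points of which satisfy $\Delta_l<\eps l$. The system is loosely Bernoulli if this holds for every $\p$.

Janvresse and de la Rue established this property for the Pascal adic, \cite{JdlR}, and M\'ela did so for polynomials with all coefficients $1$, \cite{Mela}. Frick proved it for all polynomial systems and, by a second argument, for the Euler adic with its symmetric measure, \cite[Theorems 7.3 and 7.10]{Frick}. Since the symmetric measure is ergodic, the following theorem contains all of these results.

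\begin{theo}\label{LB}
Let $(X,T)$ be a polynomial system, or any limited scope system with $d=1$. For every ergodic invariant probability measure $\mu$, the system $(X,T,\mu)$ has entropy zero and is loosely Bernoulli.
\end{theo}

We keep the strategy of \cite{JdlR}, which is to find two independent paths near the bottom of the same tower; see also \cite{Min}. In \cite{Frick} this is arranged by prescribing the edges that follow a meeting of the paths and then estimating ratios of tower heights. We look instead at the \emph{last} meeting up to a fixed level, where the two floors are exactly uniform and independent. We then need no estimate of such ratios, no generating partition, and no polynomial complexity bound.

We will twice use the following consequence of ergodicity and Fubini's theorem:
\begin{itemize}
\item[($*$)] a measurable function on $X\times X$ that is $\mu\times\mu$-a.e.\ invariant under both $T\times\mathrm{id}$ and $\mathrm{id}\times T$ is a.e.\ constant.
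\end{itemize}
The first lemma holds for any ergodic system and replaces the criterion of \cite{JdlR}. It rests on the familiar subadditivity of $\Delta_l$, as in \cite{CS}, and on Kingman's theorem, \cite{Kingman}: if $S$ preserves a probability measure and $F_l\geq0$ are integrable with $F_{l+m}\leq F_l+F_m\circ S^l$, then $F_l/l$ converges a.e.

\begin{lemma}\label{limit}
The ratio $\Delta_l/l$ converges $\mu\times\mu$-a.e.\ to a constant $c(\p)$. For partitions with the same alphabet, $|c(\p)-c(\q)|\leq2\mu\{\p\neq\q\}$. If $c(\p)=0$, then $(\p,T)$ has entropy zero and is loosely Bernoulli.
\end{lemma}

\begin{proof}
Common subsequences can be concatenated, so $\Delta_l$ is subadditive for $T\times T$ and $\Delta_l/l$ converges. Applying $T$ to one of the two paths changes $\Delta_l$ by at most $1$, so the limit is constant by ($*$). Changing one letter of a name also changes $\Delta_l$ by at most $1$, and integration gives the inequality.

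Suppose that $c(\p)=0$ and $0<\eps<1$. Choose $\xi$ such that $\Delta_l(\gamma,\xi)/l\to0$ for a.e.\ $\gamma$, and put $B_l=\{\gamma:\Delta_l(\gamma,\xi)<\eps l/2\}$. Then $\mu(B_l)\to1$, and by the triangle inequality any two points of $B_l$ satisfy $\Delta_l<\eps l$.

It remains to check the entropy. Each $l$-name in $B_l$ arises from that of $\xi$ by $r=\lfloor\eps l\rfloor$ deletions and $r$ insertions, so there are at most $\binom lr^2|\p|^r$ such names. Since $\mu(B_l)\to1$, this gives $h_\mu(\p,T)\leq2H(\eps)+\eps\log|\p|$, where $H$ is the binary entropy function. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{meet}
In the setting of Theorem \ref{LB}, suppose that $\mu$ is nonatomic. Then for $\mu\times\mu$-a.e.\ $(\gamma,\xi)$, the difference $D_n=k_n(\gamma)-k_n(\xi)$ vanishes infinitely often.
\end{lemma}

\begin{proof}
For a polynomial system we argue as in \cite{JdlR,Frick}. By Theorem \ref{erg}, $D_n$ is a random walk on $\Z$ with bounded i.i.d.\ steps of mean zero, and every such walk is recurrent, \cite{CF}.

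Now let $d=1$. Off the null set $X_{\max}$, the map $T$ changes only finitely many edges. By ($*$), the event that $D_n>0$ for all large $n$ has probability $0$ or $1$. Exchanging $\gamma$ and $\xi$ turns it into a disjoint event of the same probability, so both events are null. Since $|D_{n+1}-D_n|\leq1$, outside these two events $D_n$ vanishes infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LB}]
By Lemma \ref{limit} and approximation, it suffices to show that $c(\p)=0$ when $\p$ depends only on the first $m$ edges, for some $m$. If $\mu$ has an atom, it is carried by a periodic orbit, and $\Delta_l$ is at most the period. So assume that $\mu$ is nonatomic. If $\dim(n,k_n(\gamma))$ is bounded, then all but finitely many edges of $\gamma$ are the only ones entering their vertices, and so are maximal. There are countably many such paths. Hence $\dim(n,k_n(\gamma))\to\infty$ a.e.

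Fix $0<\eps<1$ and $L\geq1$. Call a level $n\geq m$ \emph{good} for $(\gamma,\xi)$ if both paths pass through the same vertex $(n,k)$ and $\dim(n,k)\geq L$. By Lemma \ref{meet} there is an $N$ such that, with probability at least $1/2$, some level $n\leq N$ is good. Partition this event into sets $G_{n,k}$ according to the last good level $n\leq N$ and the common vertex $(n,k)$.

Membership in $G_{n,k}$ depends only on the vertices at levels $n,\dots,N$, and $\mu$ is central by \eqref{tower}. Therefore, given $G_{n,k}$, the floors $i$ and $j$ of $\gamma$ and $\xi$ in the tower at $(n,k)$ are independent and uniform on $\{0,\dots,h-1\}$, where $h=\dim(n,k)\geq L$. With conditional probability at least $\eps^2$, both are less than $\eps h$. In that case both $h$-names contain the word read from floor $\max\{i,j\}$ to the top of the tower, so $\Delta_h(\gamma,\xi)<\eps h$. We have shown that
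\[
(\mu\times\mu)\Bigl\{\inf_{l\geq L}\Delta_l/l<\eps\Bigr\}\geq\eps^2/2\qquad\text{for every }L.
\]
These sets decrease as $L$ grows, so their intersection has positive measure. Since $\Delta_l/l\to c(\p)$ a.e., it follows that $c(\p)\leq\eps$. As $\eps$ was arbitrary, $c(\p)=0$.
\end{proof}

\end{document}
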